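# Half-Skyrmions in the ground state of rotating spin-orbit coupled Bose-Einstein condensates: profile, charge and density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Rashba spin-orbit coupling and rotation create half-Skyrmions in every ground state of a trapped spin-1 Bose-Einstein condensate, in the Thomas-Fermi regime where the spin-orbit gap dominates the interaction energy. The result holds for ferromagnetic and antiferromagnetic interactions. The condensate forms an annulus, and each vortex in its bulk splits into three vortices, one per component, equally spaced along the radius. This structure contains exactly one point of zero spin and carries topological charge $\pm1/2$. We find its profile in closed form, with no adjustable parameter. The net density of half-Skyrmions is $(\Omega+\Omega^{-1})/2\pi$ in trap units, and for sufficiently strong coupling they all have the same sign. For general spin $F$, the charge per vortex is $1$ for $F=1/2$, $1/2$ for $F=1$, and $0$ for $F>1$.

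## I. Introduction

Spin-orbit coupling (SOC) ties the spin of an atom to its momentum. Since it was engineered in a Bose-Einstein condensate (BEC) [1], its interplay with rotation has been shown to produce many vortex structures and spin textures [2].

Liu and Liu [3] simulated a rotating, quenched spin-1 BEC with Rashba SOC. They found unpaired half-Skyrmions (merons), each attached to three vortices. They described the texture by a Gaussian ansatz with a free width, and suggested that related textures occur at higher spin. Aftalion and Mason [4] later gave Thomas-Fermi estimates for annular pseudospin-1/2 clouds. For spin 1, vortex lattices were computed by Adhikari [5] and by Banger *et al.* [6], who also identified an effective toroidal potential. Wang *et al.* [7] proved that ground states exist, satisfy a virial identity and have nonpositive SOC energy. Theorems on the distribution of vortices are available for scalar condensates [8,9]. To our knowledge, however, there is no proof that a ground state of the spinor model contains a half-Skyrmion.

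Half-charged textures around a point of zero spin also occur elsewhere. Takeuchi [10] predicted them on magnetic domain walls of a spin-1 BEC, and Huh *et al.* [11] observed them. They also surround the vortices of linear light and sound waves [12,13]. The circular version of our spin-1 profile, and a contour formula for its charge, appear in that optical work.

In this paper, we derive the half-Skyrmions from the full interacting Gross-Pitaevskii energy, without any ansatz or symmetry assumption. We determine their shape, size, charge, sign and number. We also show that, in the regime considered, the half charge is special to spin 1.

Section II introduces the model and the regime. Section III A describes a single half-Skyrmion, and Sec. III B their distribution. Sections III C and III D discuss the roles of rotation, interactions and spin. We conclude in Sec. IV. The proofs are in Appendices A–D.

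## II. Model and equation

We use oscillator units. A planar condensate of spin $F\ge1/2$ has components $\Psi_m$, $m=-F,\dots,F$, and energy

$$\mathcal E[\Psi]=\int\big[\Psi^\dagger(H-\mu)\Psi+W(\Psi)\big]\,d^2r,\qquad H=\frac{p^2+r^2}{2}-\Omega L_z+\frac{\kappa}{F}\big(\hat F_xp_x+\hat F_yp_y\big).\tag{1}$$

Here $0<\Omega<1$ and $\kappa>0$. The interaction $W$ is any real quartic form that is invariant under phase and spin rotations and positive for $\Psi\neq0$. For $F=1$,

$$W=\tfrac12g_n|\Psi|^4+\tfrac12g_s|\mathbf S|^2,\qquad \mathbf S=\Psi^\dagger\hat{\mathbf F}\Psi,$$

with $g_n>0$ and $g_n+g_s>0$. This is the model of Ref. [3] with isotropic SOC, at zero temperature.

A ground state is a minimizer of $\mathcal E$. One exists by the direct method (compare Ref. [7]), and it is smooth by elliptic regularity. Its spin texture and topological charge are

$$\mathbf s=\frac{\mathbf S}{|\mathbf S|},\qquad Q=\int q\,d^2r,\qquad q=\frac1{4\pi}\,\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s).\tag{2}$$

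Let $\zeta$ be a unit spinor with $\hat F_y\zeta=-F\zeta$, and put $g=2W(\zeta)$. For $F=1$, $\zeta=(1,-i\sqrt2,-1)^T/2$ and $g=g_n+g_s$.

At radius $r$, the classical energy is lowest when the momentum is $P(r)\mathbf e_\varphi$ and the spin is opposite to it, where $P(r)=\Omega r+\kappa$. The minimum value is

$$V(r)=\frac{r^2-P(r)^2}{2}=-\frac\Delta2+\frac{1-\Omega^2}{2}(r-R)^2,\qquad R=\frac{\Omega\kappa}{1-\Omega^2},\quad \Delta=\frac{\kappa^2}{1-\Omega^2}.\tag{3}$$

The energy $\Delta=\kappa P(R)$ sets the spin-orbit gap. We define the chemical potential above the bottom of $V$, the healing length and the Thomas-Fermi half-width by

$$\nu=\mu+\frac\Delta2,\qquad \xi=\nu^{-1/2},\qquad \ell=\sqrt{\frac{2\nu}{1-\Omega^2}}.$$

Fix $F$, $W$, $\Omega_0\in(0,1)$, $\kappa_0>0$ and a small $\eta>0$. We always assume $\Omega\ge\Omega_0$ and $\kappa\ge\kappa_0$, and we study the limit

$$\nu\to\infty,\qquad \nu/\Delta\to0.\tag{4}$$

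This includes both strong SOC at fixed rotation and fast rotation at fixed SOC. The bulk of the cloud is the annulus

$$\mathcal A=\{\,|r-R|\le(1-\eta)\ell\,\}.$$

All error terms below are uniform over ground states and over positions in $\mathcal A$.

## III. Results and explanations

### A. A single half-Skyrmion and its three vortices

We label the vortices by the zeros $\mathbf r_j$ of the component $\Psi_{m=F}$, written $\Psi_F$.

**Theorem 1.** *In the limit (4), every ground state has the following properties.*

*(a) Each zero $\mathbf r_j\in\mathcal A$ is nondegenerate, with winding number $\sigma_j=\pm1$. Its distance from every other zero of $\Psi_F$ is $\gg\xi$. At points of $\mathcal A$ at distance at least $\xi$ from all these zeros, no component vanishes and $\mathbf s=-\mathbf e_\varphi+O(\sqrt{\nu/\Delta})$.*

*(b) Rotate the system so that $\mathbf r_j$ lies on the positive $x$ axis. Put $P_j=P(r_j)$,*

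$$Z=P_j(\mathbf r-\mathbf r_j)-F\mathbf e_x,\qquad w=Z_1+i\sigma_j\Omega Z_2 .$$

*There is a complex constant $c_j$ such that, in $C^2$ on bounded sets of $Z$,*

$$c_j\,e^{-iP_jy}\,\Psi=(w+\hat F_z)\zeta+o(1).\tag{5}$$

*(c) In the disk $|\mathbf r-\mathbf r_j|<\xi$, each $\Psi_m$ has exactly one zero. It has winding $\sigma_j$ and lies at $Z=(-m,0)+o(1)$. For $F=1$, $\mathbf S$ has exactly one zero in the disk, at $Z=o(1)$. For $F\ne1$ it has none.*

*(d) The topological charge in this disk is*

$$Q=\sigma_jQ_F+O(\nu/\Delta),\qquad Q_F=\begin{cases}1,&F=1/2,\\ 1/2,&F=1,\\ 0,&F>1.\end{cases}\tag{6}$$

The $m$th component of Eq. (5) is $\zeta_m(w+m)$. Each component therefore carries the same vortex, displaced radially by $-m/P_j$. This is a spin-Hall shift, transverse to the local momentum. For $F=1$ it produces the three-vortex structure, with $m=+1$ innermost and $m=-1$ outermost for our sense of rotation.

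The density and spin of the spinor $(w+\hat F_z)\zeta$ are $|w|^2+F/2$ and

$$\mathbf S=F\Big(\sigma_j\Omega Z_2,\ -|w|^2-\frac{F-1}2,\ Z_1\Big).\tag{7}$$

For $F=1$ this gives

$$\mathbf s=\frac{(\sigma_j\Omega Z_2,\,-|w|^2,\,Z_1)}{|w|\sqrt{1+|w|^2}},\qquad q=\frac{\sigma_j\Omega P_j^2}{4\pi|w|\,(1+|w|^2)^{3/2}}.\tag{8}$$

Equation (8) replaces the Gaussian ansatz of Ref. [3]. The transverse spin decays as $1/|w|$, the core is an ellipse with axis ratio $\Omega$, and its size is fixed by $P_j$. The discontinuity of $\mathbf s$ at the center is a true point of the polar phase. The profile also accounts for two features seen in Ref. [3]: the dipole of $S_z$, and the minimum of the total density at the $m=0$ vortex.

### B. Distribution of the half-Skyrmions

**Theorem 2.** *In the limit (4), every ground state has the following properties.*

*(a) The annulus $\mathcal A$ contains all but a fraction $O(\eta)+o(1)$ of the atoms. At points of $\mathcal A$ whose distance from the vortices is $\gg\xi$, one has $g|\Psi|^2=\mu-V(r)+o(\nu)$.*

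*(b) For every annulus or annular sector $D\subset\mathcal A$ centered at the origin, with perimeter $|\partial D|\ge1$,*

$$\sum_{\mathbf r_j\in D}\sigma_j=\frac1{2\pi}\int_D\Big(2\Omega+\frac\kappa r\Big)d^2r+o\big(\sqrt\nu\,|\partial D|\big).\tag{9}$$

If the sides of $D$ are at least a fixed multiple of $\ell$, the error is negligible. Since $r/R\to1$ in $\mathcal A$, the net density and the net total number are

$$n\simeq\frac{\Omega+\Omega^{-1}}{2\pi},\qquad \sum_{\mathbf r_j\in\mathcal A}\sigma_j\simeq 2\sqrt2\,(1-\eta)\,\frac{(1+\Omega^2)\,\kappa\sqrt\nu}{(1-\Omega^2)^{3/2}}.\tag{10}$$

For $F=1$, the ground state thus contains a diverging number of half-Skyrmions that have no partner of opposite charge. With stronger coupling, the opposite charge does not occur at all.

**Theorem 3.** *There are a constant $\nu_0$ and a function $\Delta_0(\nu)$ such that, if $\nu\ge\nu_0$ and $\Delta\ge\Delta_0(\nu)$, then $\sigma_j=+1$ for every vortex in $\mathcal A$ of every ground state.*

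In that range, Eq. (10) counts all the half-Skyrmions in the bulk, and there are no meron-antimeron pairs.

### C. The effect of rotation and spin-orbit coupling

Theorems 1 and 2 hold along every sequence satisfying (4). Hence there are constants $\nu_1$ and $C_1$, depending only on the fixed data, such that the spin-1 ground state contains half-Skyrmions whenever

$$\nu\ge\nu_1,\qquad \kappa^2\ge C_1(1-\Omega^2)\,\nu .$$

Faster rotation therefore lowers the coupling that suffices.

The three vortices have spacing $1/P_j\simeq(1-\Omega^2)/\kappa$. The density $n$ is independent of $\kappa$ and exceeds Feynman's value $\Omega/\pi$, which it approaches as $\Omega\to1$. For $\kappa=1$ and $\Omega=0.95$, Eq. (3) gives $R=9.74$, consistent with the ring of radius $9.7$ reported in Ref. [6].

### D. The effect of the interactions and of the spin

For $F=1$, the interactions enter the limiting formulas only through $g=g_n+g_s$, which sets the atomic density. Ferromagnetic and antiferromagnetic condensates have the same half-Skyrmions. This is consistent with the similar behavior of the two cases observed in Refs. [3,6].

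The dependence on $F$ can be read from Eq. (7). At the center of the core, the spin along the background direction is proportional to $F-1$. For $F=1/2$ it is reversed, and the texture is a full Skyrmion. For $F>1$ the spin stays in one hemisphere, and the charge vanishes. Only for $F=1$ does the spin vanish at the center. In the regime (4), the half-Skyrmions therefore do not persist at higher spin.

## IV. Conclusion

We have proved that the half-Skyrmions and three-vortex structures found numerically in Ref. [3] are present in the ground states of the rotating spin-1 BEC with SOC. Their profile, charge and density are given by Eqs. (5), (6) and (10).

The proofs of Theorems 1 and 2 use minimality only under changes inside disks of one oscillator length. They therefore also cover finite-energy stationary states with that weaker property.

The results are asymptotic and concern the zero-temperature mean-field theory. We have not estimated the thresholds, and we do not prove that the half-Skyrmions order into rings or a crystal. The lattice simulations of Ref. [3] have $\nu\gg\Delta$ and lie outside our regime, so the comparison with them is qualitative.

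## Appendix A: Reduction to a scalar problem

Rescaling $\Psi$, we take $g=1$. The letters $C,c$ denote positive constants that depend only on the fixed data.

Every component of $\zeta$ is nonzero, since $|\zeta_m|^2=4^{-F}\binom{2F}{F+m}$. The lowering operator $\hat F_z-i\hat F_x$ annihilates $\zeta$, so

$$\hat F_z\zeta=i\hat F_x\zeta,\qquad \hat F_y\hat F_z\zeta=(1-F)\hat F_z\zeta,\qquad |\hat F_z\zeta|^2=F/2.\tag{A1}$$

These relations give Eq. (7). Put $\Pi=1-\zeta\zeta^\dagger$ and $M=1+\hat F_y/F$, so that $M\zeta=0$ and $M\ge\Pi/F$.

Write $W'=\partial W/\partial\Psi^\dagger$. The symmetry $e^{it(\hat F_y+F)}$ fixes $u\zeta$ for every $u\in\mathbb C$, and hence fixes $W'(u\zeta)$. Together with $\Psi^\dagger W'=2W$, this gives $W'(u\zeta)=|u|^2u\zeta$.

### 1. The local frame

Take a point $\mathbf r_0$ with $|r_0-R|\le2\ell$. The energy is invariant under joint rotations of space and spin, so we may assume $\mathbf r_0=(r_0,0)$. With $P=P(r_0)$, set

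$$\Psi(\mathbf r_0+\xi X)=\sqrt\nu\,e^{iPy}\Phi(X),\qquad a=\kappa\xi,\quad b=P\xi,\quad \theta=a/b,\quad\Lambda=ab.$$

From now on $p=-i\nabla_X$. Direct substitution turns $(H-\mu)/\nu$ exactly into $K+T-\beta$, where

$$K=\tfrac12p^2+a\big(Mp_2+F^{-1}\hat F_xp_1\big)+\Lambda M,$$

$$T=\frac{V'(r_0)X_1}{\nu^{3/2}}+\frac{|X|^2}{2\nu^2}-\frac\Omega\nu(X_1p_2-X_2p_1),\qquad \beta=1-\frac{(r_0-R)^2}{\ell^2}.$$

The ground state satisfies

$$(K+T-\beta)\Phi+W'(\Phi)=0.\tag{A2}$$

Since $\ell/R=\Omega^{-1}\sqrt{2\nu/\Delta}$, as $\nu/\Delta\to0$ we have

$$1-\theta=\Omega^2+o(1),\qquad \Lambda=(1+o(1))\Delta/\nu\to\infty,\qquad b\ge\sqrt\Lambda .$$

Also $|V'(r_0)|\le3\sqrt\nu$. On $|X|\le2\nu^{3/4}$, the coefficients of $T$ and all their derivatives are therefore $O(\nu^{-1/4})$.

### 2. Uniform bounds

**Lemma 1.** *If $\nu$ is large and $\nu/\Delta$ is small, then for every multi-index $\alpha$,*

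$$|\partial^\alpha\Phi|+\sqrt\Lambda\,|\Pi\partial^\alpha\Phi|\le C_\alpha\qquad(|X|\le\nu^{3/4}).$$

*Proof.* We first bound the symbol of $K$. With $\mathbf k=p+b\mathbf e_2$,

$$K=\tfrac12p^2+a\big(F^{-1}\hat{\mathbf F}\cdot\mathbf k+k_2\big)\ge\tfrac12p^2-a(|\mathbf k|-k_2)\ge\tfrac12(1-\theta)p^2,$$

because $|\mathbf k|\le(|\mathbf k|^2+b^2)/2b=k_2+p^2/2b$.

Next, $\zeta^\dagger M\zeta=\zeta^\dagger\hat F_x\zeta=0$. The first-order term of $v^\dagger Kv$ is thus at most $Ca|p||v||\Pi v|$ in modulus. Young's inequality and $a^2/\Lambda\le1$ give $K\ge\Lambda\Pi/2F-Cp^2$. A convex combination of the two bounds yields

$$K\ge c\,(p^2+\Lambda\Pi).\tag{A3}$$

For a real cutoff $\chi$ we have the localization identity

$$\mathrm{Re}\langle\chi^2v,Kv\rangle=\langle\chi v,K\chi v\rangle-\tfrac12\|v\nabla\chi\|^2.\tag{A4}$$

The first-order terms give no error, because their coefficients are Hermitian. The same identity holds for $K+T$ and for $H$.

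Choose $0\le\chi\le1$ supported in a disk of fixed size, with $|\nabla\chi|^2\le C\chi$. Testing (A2) with $\chi^2\Phi$ gives

$$\|\nabla(\chi\Phi)\|^2+\Lambda\|\chi\Pi\Phi\|^2+\int\chi^2|\Phi|^4\le C\int\chi|\Phi|^2 .$$

By Young's inequality the left side is bounded. Thus $\Phi$ is locally bounded in $H^1$.

Suppose that $\Phi$ is locally bounded in $H^k$, with $k\ge1$. Then $J=(\beta-T)\Phi-W'(\Phi)$ is locally bounded in $H^{k-1}$. This follows from $H^1\subset L^6$ for $k=1$, and from the algebra property of $H^k$ for $k\ge2$.

For $|\alpha|=k$, the function $v=\partial^\alpha\Phi$ solves $Kv=\partial^\alpha J$. One integration by parts gives $|\langle\chi^2v,\partial^\alpha J\rangle|\le C\|\chi v\|_{H^1}$. Equations (A3) and (A4) then bound $\|\chi v\|_{H^1}^2+\Lambda\|\chi\Pi v\|^2$. Induction and Sobolev embedding finish the proof. ∎

### 3. The spin-Hall correction

Put $u=\zeta^\dagger\Phi$.

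**Lemma 2.** *In the limit (4), uniformly on $|X|\le1$,*

$$b\,\Pi\Phi=\partial_1u\,\hat F_z\zeta+o(1).$$

*Proof.* Let $\Theta=\Pi\Phi-b^{-1}\partial_1u\,\hat F_z\zeta$. By (A1),

$$\Lambda M\,b^{-1}\partial_1u\,\hat F_z\zeta=-aF^{-1}(p_1u)\hat F_x\zeta .$$

Applying $\Pi$ to (A2) therefore gives

$$\big(-\tfrac12\nabla^2+\Lambda M\big)\Theta=-a\Pi\big(Mp_2+F^{-1}\hat F_xp_1\big)\Pi\Phi+\frac{\nabla^2\partial_1u}{2b}\hat F_z\zeta+(\beta-T)\Pi\Phi-\Pi W'(\Phi).$$

We have $\Pi W'(\Phi)=O(|\Pi\Phi|)$ and $1/b=a/\Lambda$. By Lemma 1, the right side is $O(a\Lambda^{-1/2}+|\Theta|+|\nabla\Theta|)$. For large $\Lambda$, Young's inequality now shows that $Y=|\Theta|^2$ satisfies

$$\nabla^2Y\ge\lambda^2\Big(Y-\frac{C}{\Lambda b^2}\Big),\qquad \lambda^2=\frac{2\Lambda}F .$$

On the square of half-side $\sqrt\nu$ centered at a point $X^*$ of the unit disk, $Y$ is bounded. We compare it with the supersolution

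$$\frac{C}{\Lambda b^2}+C\,\frac{\cosh\lambda(X_1-X_1^*)+\cosh\lambda(X_2-X_2^*)}{\cosh\lambda\sqrt\nu}.$$

Since $\Lambda\nu=\kappa P\to\infty$ and $b\le\kappa P/\kappa_0$, this gives

$$b^2Y(X^*)\le C/\Lambda+C(\kappa P)^2e^{-c\sqrt{\kappa P}}\to0 .\qquad∎$$

### 4. The limiting energy

A *local minimizer* is a function whose energy cannot be lowered by any compactly supported change.

**Lemma 3.** *Let $\nu/\Delta\to0$, with $\nu$ either large and fixed or tending to infinity. Along a subsequence, the parameters $\Omega$, $\beta$ and the coefficients of $T$ converge, and $\Phi\to U\zeta$ locally with all derivatives. The limit is a local minimizer of*

$$\mathcal G[U]=\int\Big[\tfrac12\Omega^2|\partial_1U|^2+\tfrac12|\partial_2U|^2+\bar U(T-\beta)U+\tfrac12|U|^4\Big]d^2X,$$

*with the limiting parameters. The domain is $|X|<\nu^{3/4}$ for fixed $\nu$. If $\nu\to\infty$, it is the whole plane and $T=0$.*

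*Proof.* Convergence follows from Lemma 1. For a smooth compactly supported $\phi$, put $\tilde\phi=\phi\zeta+b^{-1}\partial_1\phi\,\hat F_z\zeta$. By (A1), the terms proportional to $a$ in $K\tilde\phi$ cancel. Thus $K\tilde\phi$ is bounded, and

$$\zeta^\dagger K\tilde\phi=-\tfrac12\big[(1-\theta)\partial_1^2+\partial_2^2\big]\phi .$$

Minimality of the ground state gives

$$0\le\mathrm{Re}\big\langle(K+T-\beta)\tilde\phi,\,2\Phi+\tilde\phi\big\rangle+\int\big[W(\Phi+\tilde\phi)-W(\Phi)\big].$$

Since $\Pi\Phi\to0$ and $\Pi\tilde\phi\to0$, the right side tends to $\mathcal G[U+\phi]-\mathcal G[U]$. ∎

When $|r_0-R|\le(1-\eta/2)\ell$ we have $\beta\ge\eta/2$, and we substitute

$$U(X)=\sqrt\beta\,\psi(z),\qquad z=\sqrt{2\beta}\,(X_1/\Omega,\ X_2).\tag{A5}$$

For $T=0$, $\psi$ is then a local minimizer of $\int[\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2]$. We use the following published result.

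**Classification theorem** (Sandier [14], Mironescu [15]). *A local minimizer $\psi:\mathbb R^2\to\mathbb C$ of this energy is either a constant of modulus one or, up to a translation and a constant phase, the vortex $f(|z|)e^{i\sigma\arg z}$ with $\sigma=\pm1$.*

The profile satisfies $f(0)=0$, $f'>0$ on $[0,\infty)$, and $1-f(t)=O(t^{-2})$ at infinity [16].

## Appendix B: Proof of Theorem 1

It suffices to consider an arbitrary sequence of ground states and base points, and to pass to a subsequence as in Lemma 3. We work in the larger annulus obtained by replacing $\eta$ with $\eta/2$.

**(a)** We have $\Phi_F\to\zeta_FU$ in $C^2_{\rm loc}$. If $\mathbf r_0$ is a zero of $\Psi_F$, then $U(0)=0$, so $U$ is a vortex centered at the origin. Its only zero is nondegenerate. Hence the zero of $\Phi_F$ is nondegenerate, has winding $\sigma$, and is eventually the only one in any fixed disk.

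If $\mathbf r_0$ is at distance at least $\xi$ from all zeros, then $U$ has no zero in $|X|<1$, because a nondegenerate zero would persist. Thus $|U(0)|\ge c$. The remaining claims follow from $|\Pi\Phi|\le C\Lambda^{-1/2}$.

**(b)** Take $\mathbf r_0=\mathbf r_j$ and put $d=\partial_1u(0)$. By (A5), $|d|\ge c$ and $\partial_2u(0)=i\sigma\Omega d+o(1)$. Lemma 2 and $\Phi_F(0)=0$ give $bu(0)=-Fd+o(1)$.

For $X=(Z+F\mathbf e_1)/b$ with $Z$ bounded, Taylor's formula and Lemma 2 give

$$bu(X)=d\,w+o(1),\qquad b\,\Pi\Phi(X)=d\,\hat F_z\zeta+o(1).$$

Both hold in $C^2$ with respect to $Z$. For the second, note that the first two $Z$ derivatives of $b\Pi\Phi$ are $O(\Lambda^{-1/2})$ by Lemma 1. This proves Eq. (5).

**(c)** On $|X|\le1$ we have $|u|\ge c|X|-C/b$ and $|\Pi\Phi|\le C/b$. Fix a large $L$, and let $\mathbf n=-\mathbf e_y$. In the part of the disk with $|Z|\ge L$, the ratio $|\Pi\Phi|/|u|$ is small. There no component vanishes, and $\mathbf S\cdot\mathbf n>0$.

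In $|Z|\le L$, Eq. (5) shows that each component has exactly one zero, with the stated position and winding. By Eq. (7), the pair $(S_x,S_z)$ also has exactly one zero there. We call it $Z_*$. It is nondegenerate, has index $-\sigma$, and tends to the origin.

At $Z_*$, Eq. (7) gives $\mathbf s=\mathbf n$ for $F>1$ and $\mathbf s=-\mathbf n$ for $F=1/2$.

For $F=1$ we use the Cartesian basis, in which $\mathbf S=-i\bar{\boldsymbol\Psi}\times\boldsymbol\Psi$ and hence $\mathbf S\cdot\boldsymbol\Psi=0$. At $Z_*$ this reads $S_y\Psi_y=0$. The Cartesian component $\Psi_y$ is the amplitude along the null vector $\hat F_z\zeta$ of $\hat F_y$, and it is nonzero by Eq. (5). Therefore $\mathbf S(Z_*)=0$ exactly.

**(d)** On the disk with $Z_*$ removed, $\mathbf s$ is smooth and differs from $-\mathbf n$. There $4\pi q\,dx\wedge dy=d\varpi$, where

$$\varpi=\frac{s_x\,ds_z-s_z\,ds_x}{1+\mathbf s\cdot\mathbf n}=(1-\mathbf s\cdot\mathbf n)\,d\arg(S_x+iS_z).$$

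On the outer circle $|X|=1$, the functions $s_x$, $s_z$ and their $X$ derivatives are $O(\Lambda^{-1/2})$. The outer integral of $\varpi$ is thus $O(\nu/\Delta)$.

On a circle shrinking to $Z_*$, the integral tends to $0$ for $F>1$ and to $-4\pi\sigma$ for $F=1/2$.

For $F=1$, $\mathbf S$ equals a linear map of rank two plus $O(|Z-Z_*|^2)$. Hence $q=O(|Z-Z_*|^{-1})$ is integrable. On the shrinking circle, $\mathbf s$ converges in $C^1$ to a great circle that avoids $\pm\mathbf n$ and is traversed once. This circle bounds a hemisphere, so the integral tends to $-2\pi\sigma$.

Stokes' theorem now gives Eq. (6). ∎

## Appendix C: Proof of Theorem 2

**(a)** At a distance $\gg\xi$ from all vortices, the limit $U$ has no zero, so $|U|^2=\beta$. This is the stated density.

For the concentration of the atoms, take $r_1>0$ and put $P_1=P(r_1)$ and $\theta_1=\kappa/P_1$. As quadratic forms in the original variables,

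$$\frac\kappa F\hat{\mathbf F}\cdot\mathbf p\ge-\frac{\theta_1p^2+\kappa P_1}2,\qquad \Omega L_z\le\frac{1-\theta_1}2p^2+\frac{\Omega^2r^2}{2(1-\theta_1)}.$$

These combine to give

$$H\ge V(r_1)+V'(r_1)\frac{r^2-r_1^2}{2r_1}.$$

Choose $r_1=R\pm(1+\eta/2)\ell$, so that $V(r_1)-\mu\ge\eta\nu$. Let $\chi$ be a radial cutoff supported on the side of $r_1$ away from $R$. Take it equal to one on that side for $|r-R|\ge(1+\eta)\ell$, with $|\nabla\chi|\le2/\eta\ell$. Testing the Gross-Pitaevskii equation with $\chi^2\Psi$ and using (A4) gives

$$\eta\nu\|\chi\Psi\|^2\le2\|\Psi\|^2/(\eta\ell)^2 .$$

Thus only a fraction $o(1)$ of the atoms has $|r-R|\ge(1+\eta)\ell$.

By Lemma 1, the shells $(1-\eta)\ell\le|r-R|\le(1+\eta)\ell$ hold at most $C\eta\nu R\ell$ atoms. By Lemma 3 and the classification theorem, the annulus $|r-R|\le\ell/2$ holds at least $c\nu R\ell$. These two constants do not depend on $\eta$, which proves (a).

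**(b)** Define

$$\mathbf v=\mathrm{Im}(\nabla\Psi_F/\Psi_F)-P(r)\mathbf e_\varphi .$$

In the sense of distributions,

$$\operatorname{curl}\mathbf v=2\pi\sum_j\sigma_j\delta_{\mathbf r_j}-B,\qquad B=2\Omega+\kappa/r .$$

Fix a large $L$. In the local frame, $\xi\mathbf v=\mathrm{Im}(\nabla\Phi_F/\Phi_F)+O(L\xi^2)$ on $|X|\le L$. This converges in $L^1$ to $\mathrm{Im}(\nabla U/U)$. Indeed, the convergence is uniform away from the zero, and near it nondegeneracy bounds the function by a constant times the inverse distance to the zero of $\Phi_F$.

The limit is either zero or bounded by $C/|X-X_*|$, where $X_*$ is the vortex center. Consequently, far enough along the sequence, every disk of radius $L\xi$ in the enlarged annulus satisfies

$$\int_{\rm disk}|\mathbf v|\,d^2r\le CL\xi,$$

with $C$ independent of $L$. By Theorem 1(a), each such disk also contains at most one vortex.

Take $\chi=\max\{0,\,1-\operatorname{dist}(\mathbf r,D)/L\xi\}$. The layer where $0<\chi<1$ is covered by $C|\partial D|/L\xi$ such disks. Hence

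$$\Big|2\pi\sum_j\sigma_j\chi(\mathbf r_j)-\int\chi B\Big|\le\int|\mathbf v||\nabla\chi|\le\frac{C|\partial D|}{L\xi}.$$

The layer contains at most $C|\partial D|/L\xi$ vortices, and the integral of $B$ over it is at most $CL\xi|\partial D|$. The error in Eq. (9), divided by $\sqrt\nu|\partial D|$, therefore has upper limit at most $C/L$. Since $L$ is arbitrary, Eq. (9) follows. ∎

## Appendix D: Proof of Theorem 3

We apply the maximum principle to the stream function, in the spirit of Lieb's separation argument for Coulomb gases (see Ref. [17]).

Suppose that the theorem fails. Then, for a sequence $\nu\to\infty$, there are ground states with arbitrarily large $\Delta$ in which $\Psi_F$ has a zero in $\mathcal A$ with nonpositive Jacobian. For each such $\nu$, center the local frame at this zero and let $\Delta\to\infty$. Lemma 3 gives a local minimizer $U$ of $\mathcal G$ that obeys the bounds of Lemma 1. It vanishes at the origin, with nonpositive Jacobian.

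Completing the squares in $\mathcal G$ and substituting (A5), we find that $\psi$ is a local minimizer of

$$E[\psi]=\int\Big[\tfrac12|(\nabla-i\mathbf A)\psi|^2+\tfrac14(\gamma-|\psi|^2)^2\Big]d^2z .$$

Here

$$\mathbf A=\frac{(-z_2,\ \Omega^2z_1)}{2\beta\nu},\qquad B_0=\operatorname{curl}\mathbf A=\frac{1+\Omega^2}{2\beta\nu},\qquad |\gamma-1|\le\frac{C|z|}\nu .$$

Fix large numbers $L_1$ and $L_2$. Let $\mathbb D$ be the disk of radius $\rho=L_1\sqrt\nu$ about the origin. Below, $\nu$ is large depending on $L_1,L_2$, while the constants $C,c$ do not depend on them.

On $10\mathbb D$, both $\mathbf A$ and $\gamma-1$ tend to zero. Translates of $\psi$ therefore converge along subsequences to the minimizers of the classification theorem. It follows that the set $|\psi|^2<1/2$ consists there of cores of bounded size, whose mutual distances diverge. Each core contains one zero $z_i$, near which $\psi$ is $C^2$-close to a vortex of sign $\sigma_i$. In particular, $z_0=0$ and $\sigma_0=-1$.

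**Step 1: density bounds.** The Euler-Lagrange equation gives $\nabla^2|\psi|^2\ge2|\psi|^2(|\psi|^2-\gamma)$. The comparison function used in Lemma 2 then yields

$$|\psi|^2\le1+CL_1\nu^{-1/2}\quad\text{on }9\mathbb D.\tag{D1}$$

For $1\le t\le\rho$, replace $\psi$ by $1$ on $|z|<t$ and interpolate linearly in $t<|z|<t+1$. The competitor has energy at most $C(t+t^4/\nu^2)\le Ct$ in that disk. Hence

$$\int_{|z|<t}(1-|\psi|^2)^2\le Ct.\tag{D2}$$

**Step 2: growth of the stream function.** The current $\mathbf j=\mathrm{Im}[\bar\psi(\nabla-i\mathbf A)\psi]$ is bounded and divergence free. Write $\mathbf j=(\partial_2h,-\partial_1h)$.

For a Lipschitz function $\tau$ equal to one outside a compact set, the equation for $\psi$ gives the Lassoued-Mironescu identity [18]

$$E[\tau\psi]-E[\psi]=\int\Big[\tfrac12|\psi|^2|\nabla\tau|^2+\tfrac14|\psi|^4(1-|\tau|^2)^2+h\operatorname{curl}\mathrm{Im}(\bar\tau\nabla\tau)\Big].$$

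Given $z'\in2\mathbb D$ with $|z'|\ge4$, we choose $\tau$ to be a vortex dipole. Its modulus is $\min(|z|,1)\min(|z-z'|,1)$. Its phase is $\arg z-\arg(z-z')$, cut off to zero between distances $|z'|$ and $2|z'|$ from the midpoint.

Then $\int|\nabla\tau|^2=4\pi\log|z'|+O(1)$. The curl is bounded and supported in the unit disks about $0$ and $z'$, where its integrals are $2\pi$ and $-2\pi$. Minimality, (D1) and the bound on $\nabla h$ give

$$h(z')-h(0)\le\log(1+|z'|)+C\qquad(z'\in2\mathbb D).\tag{D3}$$

For $|z'|<4$ this follows from the bound on $\nabla h$ alone.

**Step 3: the equation for $h$.** Put $\epsilon=1/\max(|\psi|^2,\tfrac12)$, so that $\frac12\le\epsilon\le2$. Outside the cores, $\epsilon\mathbf j=\nabla\arg\psi-\mathbf A$. Inside them, $\epsilon=2$. Since $\epsilon\mathbf j$ is Lipschitz,

$$\operatorname{div}(\epsilon\nabla h)=B_0-\sum_i\sigma_i\omega_i,$$

where $\omega_i=\sigma_i(2\operatorname{curl}\mathbf j+B_0)$ in the $i$th core and $\omega_i=0$ elsewhere.

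For the limiting vortex, $\sigma\operatorname{curl}\mathbf j=2f(t)f'(t)/t$, which is bounded below by a positive constant on the core. Thus each $\omega_i$ is bounded and nonnegative. By Stokes' theorem, $\int\omega_i=2\pi$.

**Step 4: a comparison function.** Let

$$G_0(z)=\frac{B_0|z|^2}4+\frac1{2\pi}\int\log|z-z'|\,\omega_0(z')\,d^2z' .$$

Let $G_1\in H_0^1(\mathbb D)$ solve $\operatorname{div}(\epsilon\nabla G_1)=\operatorname{div}[(1-\epsilon)\nabla G_0]$. Then $G=G_0+G_1$ satisfies $\operatorname{div}(\epsilon\nabla G)=B_0+\omega_0$.

We have $|\nabla G_0|\le C[(1+|z|)^{-1}+|z|/\nu]$. By (D2) and Hölder's inequality, $\int_{|z|<t}|1-\epsilon|^k$ is at most $Ct^{2-k/2}$ for $1\le k\le2$, and at most $Ct$ for $k\ge2$. Summing over dyadic annuli gives

$$\|(1-\epsilon)\nabla G_0\|_{L^k(\mathbb D)}\le C\qquad\text{for each fixed }k>4/3 .$$

Meyers' theorem [19] states that the Dirichlet solution of $\operatorname{div}(\epsilon\nabla G_1)=\operatorname{div}\mathbf Y$ in a disk obeys $\|\nabla G_1\|_{L^k}\le C\|\mathbf Y\|_{L^k}$ for $|k-2|\le\delta$. Here $C$ and $\delta>0$ depend only on the ellipticity bounds, and by scaling not on the radius. Taking $\delta<2/3$, we obtain

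$$|G_1(z)|\le\frac1{2\pi}\int\frac{|\nabla G_1(z')|}{|z-z'|}\,d^2z'\le C\big(\|\nabla G_1\|_{L^{2+\delta}}+\|\nabla G_1\|_{L^{2-\delta}}\big)\le C .$$

Therefore

$$G(z)-G(0)\ge\log(1+|z|)+\tfrac14B_0|z|^2-C\qquad(z\in\overline{\mathbb D}).\tag{D4}$$

**Step 5: the contradiction.** Remove from $\mathbb D$ the closed disks of radius $L_2$ about all positive zeros. The remaining open set contains the origin, and on it $\operatorname{div}[\epsilon\nabla(h-G)]\ge0$.

On the circle about a positive zero $z_i$,

$$h(z)-h(z_i)=-\int_0^{L_2}\frac{f(t)^2}t\,dt+o(1)\le C-\log L_2 .$$

We apply (D3) at $z_i$, use $|z_i|\to\infty$, and subtract (D4). On each of these circles,

$$(h-G)(z)-(h-G)(0)\le C-\log L_2 .$$

On $\partial\mathbb D$, (D3) and (D4) give

$$(h-G)(z)-(h-G)(0)\le C-\tfrac14B_0\rho^2\le C-cL_1^2 .$$

Both bounds are negative when $L_1$ and $L_2$ are large. The subsolution $h-G$ then exceeds all its boundary values at the origin, contradicting the weak maximum principle. ∎
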